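\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathrm g}
\newcommand{\h}{\mathrm h}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of rank rigidity for three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C24}

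\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bettiol and Schmidt that a complete Riemannian $3$-manifold has higher rank exactly when its universal covering is the product of a surface and a line. We pull the nullity line field of the curvature tensor back to a single tangent space. There its integral curves are complete straight lines, and an elementary incidence argument shows that they are all parallel.
\end{abstract}

\maketitle

\section{Introduction}

In dimension three, the curvature tensor amounts to a symmetric endomorphism of the tangent bundle, and a hypothesis that produces many flat planes leaves it little freedom at each point. The harder question is how the flat planes at distant points fit together. This note addresses that question for manifolds of higher rank.

The \emph{rank} of a geodesic is the dimension of the space of parallel Jacobi fields along it. A Riemannian manifold has \emph{higher rank} if all of its geodesics have rank at least $2$. Equivalently, each unit speed geodesic $\gamma$ carries a parallel unit vector field $E\perp\dot\gamma$ with $R(E,\dot\gamma)\dot\gamma=0$. Our purpose is to give a short, self-contained proof of the following result of Bettiol and Schmidt~\cite[Thm A]{besc}.

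\begin{mainthm}\label{thm:A}
Let $M$ be a complete connected Riemannian $3$-manifold. Then $M$ has higher rank if and only if its universal covering is isometric to a Riemannian product $N\times\R$.
\end{mainthm}

Nothing is assumed about the volume, or about the sign or size of the curvature. By comparison, the rank rigidity theorems of Ballmann~\cite{ba}, Burns and Spatzier~\cite{busp}, and Eberlein and Heber~\cite{ebhe} hold in all dimensions, but require $\sec\leq0$ together with finite volume or a substitute for it. Watkins~\cite{wa} weakened the curvature hypothesis to the absence of focal points, while Spatzier and Strake~\cite{spst} showed that the analogous statement fails for $\sec\geq0$. For $3$-manifolds, Lin~\cite{lin} obtained spherical and hyperbolic counterparts of Theorem~\ref{thm:A}.

On a $3$-manifold with higher rank, the open set $\mathcal O$ of nonflat points carries a line field $L$, the \emph{nullity} of the curvature tensor, and the flat planes at $p\in\mathcal O$ are those containing $L_p$. The task is to extend $L$ to a parallel line field on $M$. This pointwise structure does not suffice: $L$ is not parallel in the examples of Sekigawa~\cite{se}, and it has no parallel extension across the flat points of Gromov's graph manifolds~\cite{gromov}. See Schmidt and Wolfson~\cite{scwo} and Florit and Ziller~\cite{flzi} for what remains true in finite volume.

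The proof in \cite{besc}, the only earlier one we know of, proceeds in stages. It studies the distribution of parallel Jacobi fields on unit tangent spheres by means of moving frames, and constructs totally geodesic flats through each $p\in\mathcal O$. It then shows that $L$ is parallel on $\mathcal O$, extends $L$ to the complement of the cut locus of $p$ by verifying a system of differential equations, and finally matches the extensions that come from different points $p$.

We reverse the point of view. Instead of spreading $L$ outward from a nonflat point, we fix an \emph{arbitrary} point $x\in M$ and parallel translate $L$ back to $x$ along all geodesics. This gives a line field $\ell_x$ on the open subset $\exp_x^{-1}(\mathcal O)$ of the vector space $T_xM$. A two-line variational computation shows that its integral curves are straight (Proposition~\ref{prop:straight}), and affine geometry then forces $\ell_x$ to be constant (Lemma~\ref{lemma:affine}). Its value is a line $X_x\subset T_xM$. The line field $X$ is thus defined on all of $M$ from the start, and it is parallel almost by definition. There are no moving frames, no cut loci and no patching, and no separate argument is needed to show that $L$ is parallel on $\mathcal O$. Beyond textbook facts on curvature and geodesics, we use only the de Rham decomposition theorem.

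Several ingredients come from earlier work. Lemma~\ref{lemma:planes} is essentially contained in \cite[Lemma 3.7 and Prop 4.1]{besc}. Lemma~\ref{lemma:complete} is a case of the classical completeness of nullity leaves, see Maltz~\cite{maltz}, and our proof of it is an integrated form of the one in \cite[\S2]{scwo}. Both are proved in full below. The planes in Lemma~\ref{lemma:affine} play the role of the flats of \cite[\S4.4]{besc}. The ideas that nonparallel lines in a flat must cross, and that two flats through a point share a direction, are also taken from \cite[\S4.5 and \S5]{besc}. Our contribution is to carry out these arguments inside a single tangent space, and to deduce the parallel line field directly from the result.

Section~\ref{sec:prelim} fixes notation and contains the affine lemma. In Section~\ref{sec:structure}, we verify its hypotheses on manifolds with higher rank, and Theorem~\ref{thm:A} is deduced in Section~\ref{sec:proofA}.

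\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature in dimension three}
Let $(M,\g)$ be a smooth oriented Riemannian $3$-manifold, with cross product $\times$ and curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Consider the symmetric endomorphism $G=\frac12\scal\cdot\Id-\Ric$ of $TM$. For a unit vector $n$, the number $\g(Gn,n)$ is the sectional curvature of the plane $n^\perp$. By polarization,
\begin{equation}\label{eq:G}
\g\big(R(X,Y)Z,W\big)=\g\big(G(X\times Y),\,W\times Z\big).
\end{equation}
The contracted second Bianchi identity states that $\dv G=0$.

\subsection{Line fields on a vector space}
A \emph{line field} on an open subset $\Omega\subset\R^3$ assigns to each $v\in\Omega$ a $1$-dimensional linear subspace $\ell(v)\subset\R^3$.

\begin{lemma}\label{lemma:affine}
Let $\ell$ be a continuous line field on an open set $\Omega\subset\R^3$, such that:
\begin{enumerate}
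\item[(a)] For each $v\in\Omega$, the affine line $v+\ell(v)$ lies in $\Omega$, and $\ell$ is constant on it;
\item[(b)] Each $1$-dimensional subspace $m$ lies in a $2$-dimensional subspace that contains $\ell(v)$ for all $v\in m\cap\Omega$.
\end{enumerate}
Then $\ell$ is constant.
\end{lemma}

\begin{proof}
First, $\ell$ is constant on $m\cap\Omega$ for each $1$-dimensional subspace $m$. Indeed, if $u,v\in m\cap\Omega$, then the lines $u+\ell(u)$ and $v+\ell(v)$ are coplanar by (b). So they are parallel or they meet, and in the latter case $\ell(u)=\ell(v)$ by (a).

Next, let $v\in\Omega$, and let $\sigma$ be a $2$-dimensional subspace containing $v+\ell(v)$. If $u\in\sigma\cap\Omega$ and $u\notin\ell(v)$, then the line $\R u$ meets $v+\ell(v)$, so $\ell(u)=\ell(v)$ by (a) and the first paragraph. Such points $u$ are dense in $\sigma\cap\Omega$. By continuity, $\ell$ is constant on $\sigma\cap\Omega$.

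Finally, given $v_1,v_2\in\Omega$, choose $2$-dimensional subspaces $\sigma_i\supset v_i+\ell(v_i)$ and a $1$-dimensional subspace $m\subset\sigma_1\cap\sigma_2$. Either $\ell(v_1)=m=\ell(v_2)$, or $m$ meets one of the lines $v_i+\ell(v_i)$ at a point $u$. In the latter case $u\in\sigma_1\cap\sigma_2\cap\Omega$, and the second paragraph gives $\ell(v_1)=\ell(u)=\ell(v_2)$.
\end{proof}

\section{\texorpdfstring{Structure of $3$-manifolds with higher rank}{Structure of 3-manifolds with higher rank}}\label{sec:structure}

In this section, $(M,\g)$ is a complete oriented $3$-manifold with higher rank, and $\mathcal O=\{p\in M:G_p\neq0\}$ is its open set of nonflat points.

\subsection{Flat planes}
We first translate the rank hypothesis into a statement about the image of $G$.

\begin{lemma}\label{lemma:planes}
On $\mathcal O$, the image of $G$ is a smooth line field $L$. Along each unit speed geodesic $\gamma$ there is a parallel field of $2$-planes $\sigma(t)\ni\dot\gamma(t)$, such that $L_{\gamma(t)}\subset\sigma(t)$ whenever $\gamma(t)\in\mathcal O$, and $R(X,Y)=0$ for all $t$ and all $X,Y\in\sigma(t)$.
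\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be an orthonormal eigenbasis of $G_p$, with eigenvalues $\kappa_1,\kappa_2,\kappa_3$. By \eqref{eq:G}, the operator $R(\cdot,e_1)e_1$ on $e_1^\perp$ has eigenvalues $\kappa_2$ and $\kappa_3$. Since $M$ has higher rank, this operator has a kernel, so $\kappa_2\kappa_3=0$. Likewise, $\kappa_1\kappa_2=\kappa_1\kappa_3=0$. Thus $G$ has rank one on $\mathcal O$, and its image $L$ is smooth.

Set $\kappa=\tr G$, so that $\mathcal O=\{\kappa\neq0\}$. If $\xi$ is a local unit section of $L$, then $G=\kappa\,\g(\cdot,\xi)\,\xi$, and \eqref{eq:G} becomes
\begin{equation}\label{eq:rankone}
\g\big(R(X,Y)Z,W\big)=\kappa\,\g(X\times Y,\xi)\,\g(W\times Z,\xi).
\end{equation}
Let $E$ be a parallel unit normal Jacobi field along $\gamma$, and put $\sigma=\spn\{\dot\gamma,E\}$. At points of $\mathcal O$, we have $0=\g(R(E,\dot\gamma)\dot\gamma,E)=\kappa\,\g(E\times\dot\gamma,\xi)^2$. Hence $\xi\in\sigma$, and \eqref{eq:rankone} gives $R(X,Y)=0$ for $X,Y\in\sigma$. Outside $\mathcal O$, the tensor $R$ vanishes.
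\end{proof}

\subsection{Nullity geodesics}
The Bianchi identity keeps the integral curves of $L$ from reaching a flat point.

\begin{lemma}\label{lemma:complete}
The unit speed integral curves of $L$ are geodesics, and their extensions to complete geodesics remain in $\mathcal O$.
\end{lemma}

\begin{proof}
For any local unit section $\xi$ of $L$, we have
\begin{equation*}
0=\dv G=\dv(\kappa\xi)\,\xi+\kappa\,\nabla_\xi\xi.
\end{equation*}
The two summands are orthogonal, so both vanish. Therefore, the integral curves of $\xi$ are geodesics, and its local flow preserves the $3$-form $\kappa\vol$.

Let $\xi$ be defined near $p\in\mathcal O$, and set $\phi_t(q)=\exp_q(t\xi_q)$ for $q$ near $p$ and all $t\in\R$. Each geodesic $t\mapsto\phi_t(q)$ is an integral curve of $L$ for as long as it stays in $\mathcal O$. Suppose there is a first time $T>0$ with $\phi_T(p)\notin\mathcal O$. For each $t\in[0,T)$, the map $\phi_t$ agrees near $p$ with a composition of local flows of unit sections of $L$. Hence
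\begin{equation*}
\kappa\big(\phi_t(p)\big)\,\det(\dd\phi_t)_p=\kappa(p)\neq0,\qquad 0\leq t<T.
\end{equation*}
The left side is continuous on $\R$ and vanishes at $t=T$, a contradiction. For negative times, replace $\xi$ with $-\xi$.
\end{proof}

\subsection{Pulling back to a tangent space}
For $x\in M$ and $v\in T_xM$, let $P_v\colon T_xM\to T_{\exp_x(v)}M$ be parallel translation along $t\mapsto\exp_x(tv)$, $0\leq t\leq1$. Define
\begin{equation}\label{eq:ell}
\Omega_x:=\exp_x^{-1}(\mathcal O),\qquad \ell_x(v):=P_v^{-1}\big(L_{\exp_x(v)}\big),\quad v\in\Omega_x.
\end{equation}
Then $\ell_x$ is a smooth line field on the open subset $\Omega_x$ of $T_xM$. This definition makes sense regardless of conjugate points and cut points.

\begin{proposition}\label{prop:straight}
For every $x\in M$, the line field $\ell_x$ is constant.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma~\ref{lemma:affine}. Hypothesis (b) is Lemma~\ref{lemma:planes}, applied to the geodesic through $x$ tangent to $m$.

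For (a), let $c\colon I\to\Omega_x$ be a maximal unit speed integral curve of $\ell_x$. We must show that $c''=0$ and $I=\R$. Consider the family of geodesics $\alpha$, and the vector field $W$ along it, given by
\begin{equation*}
\alpha(s,t)=\exp_x\big(t\,c(s)\big),\qquad W(s,t)=P_{t\,c(s)}\big(c'(s)\big),
\end{equation*}
and write $D_s$ and $D_t$ for covariant derivatives along $\alpha$. Note that $D_tW=0$, and that $W(s,1)$ is a unit vector in $L$.

For fixed $s$, the fields $\partial_t\alpha$ and $W$ both lie, at $t=1$, in the plane field that Lemma~\ref{lemma:planes} provides along $\alpha(s,\cdot)$. As they are parallel, they lie in it for all $t$. Hence
\begin{equation}\label{eq:flat}
R(\partial_t\alpha,W)=0.
\end{equation}
(If $c(s)=0$, then $\partial_t\alpha=0$ and this is trivial.) By \eqref{eq:flat}, $tW$ is a Jacobi field along $\alpha(s,\cdot)$. It has the same initial conditions as the Jacobi field $\partial_s\alpha$, so $\partial_s\alpha=tW$. Using \eqref{eq:flat} once more,
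\begin{equation}\label{eq:commute}
D_tD_sW=D_sD_tW+R(\partial_t\alpha,\partial_s\alpha)W=t\,R(\partial_t\alpha,W)W=0.
\end{equation}
The curve $\beta(s)=\alpha(s,1)=\exp_x(c(s))$ has velocity $W(s,1)$. It is therefore a unit speed integral curve of $L$, and a geodesic by Lemma~\ref{lemma:complete}. So $D_sW$ vanishes at $t=1$, and by \eqref{eq:commute} it vanishes for all $t$. At $t=0$, this says that $c''(s)=0$.

Thus $c(s)=v+sw$ for some $v,w\in T_xM$. If $I$ had a finite endpoint $s_0$, then $\exp_x(v+s_0w)=\lim_{s\to s_0}\beta(s)$ would lie in $\mathcal O$, by Lemma~\ref{lemma:complete}. Then $c(s)$ would converge to a point of $\Omega_x$ as $s\to s_0$, contrary to maximality. Hence $I=\R$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:A}}{Proof of Theorem A}}\label{sec:proofA}

We use the de Rham decomposition theorem~\cite{derham} in the following form: a complete simply-connected Riemannian manifold with a parallel line field is isometric to a product $N\times\R$.

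\begin{proof}[Proof of Theorem~\ref{thm:A}]
A manifold has higher rank if and only if its universal covering does. So we may assume that $M$ is simply-connected, and orient it.

If $M=N\times\R$, then the unit field $\partial_r$ tangent to $\R$ is parallel and satisfies $R(\partial_r,\cdot)=0$. Along a geodesic $\gamma$, either $\dot\gamma$ and $\partial_r$ are independent parallel Jacobi fields, or $R(\cdot,\dot\gamma)\dot\gamma=0$ and every parallel field is a Jacobi field. Thus $M$ has higher rank.

Conversely, let $M$ have higher rank. If $\mathcal O$ is empty, then $M$ is isometric to $\R^3$. Otherwise, each $\Omega_x$ is nonempty by the Hopf--Rinow theorem, and Proposition~\ref{prop:straight} allows us to define
\begin{equation*}
X_x:=\text{the constant value of }\ell_x,\qquad x\in M.
\end{equation*}
In other words, translating $L_p$ along \emph{any} geodesic from \emph{any} $p\in\mathcal O$ to $x$ yields the same line $X_x$. In particular, $X$ is parallel along every geodesic that meets $\mathcal O$.

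Fix $x\in M$, and choose a smooth vector field $Y$ with $Y_x\in\Omega_x$. For $y$ near $x$, we still have $Y_y\in\Omega_y$, so $X_y=\ell_y(Y_y)$ depends smoothly on $y$ by \eqref{eq:ell}. Let $V$ be a smooth unit section of $X$ near $x$. For each $v\in\Omega_x$, the geodesic $t\mapsto\exp_x(tv)$ meets $\mathcal O$, so $\nabla_vV=0$. The linear map $v\mapsto\nabla_vV$ thus vanishes on a nonempty open subset of $T_xM$, and hence is zero. Since $x$ was arbitrary, $X$ is a parallel line field on $M$, and the de Rham decomposition theorem finishes the proof.
\end{proof}

\begin{remark}
Completeness cannot be dropped, as is shown by the cones $\dd r^2+r^2\h$ over closed surfaces $(S,\h)$ whose curvature is not identically $1$, cf.\ Berndt and Samiou~\cite{besa}. Each geodesic lies in the cone over a geodesic of $S$, which is flat and totally geodesic, so these metrics have higher rank. However, $L$ is spanned by $\partial_r$ and is not parallel. Here the integral curves of $L$ run into the missing vertex in finite time, so Lemma~\ref{lemma:complete} fails.
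\end{remark}

\end{document}
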